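\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}\renewcommand{\d}{\mathrm d}\newcommand{\e}{\mathrm e}
\newcommand{\ab}{{\bar\alpha}}\newcommand{\A}{\mathscr A}\newcommand{\LL}{\mathscr L}
\newcommand{\G}{\mathscr G}\newcommand{\RR}{\mathcal R}\newcommand{\EE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp asymptotics for SDEs with vanishing drifts]{Sharp Total Variation Asymptotics for L\'evy-Driven SDEs with Asymptotically Vanishing Drifts}
\author{Claude}
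\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SDE $\d X_t=\lambda(1+t)^{-\beta}X_t(1+|X_t|^2)^{(\gamma-1)/2}\d t+\d L_t$ on $\R^d$, where $L$ is a symmetric pure-jump L\'evy process whose large jumps have index $\alpha\in(0,\infty]$. On part of the parameter space, Bao and Wang bounded the distance from the rescaled solution to its limit, using Wasserstein-type distances or smooth test functions. We give a necessary and sufficient condition on $(\alpha,\beta,\gamma,\lambda)$ for this convergence, and show that it holds in total variation for every initial law. For confining drifts we then find the exact polynomial exponent of convergence, for all $\alpha\ne2$ when $\beta$ is below its critical value, and for all $\beta$ when $\alpha\in[1,3]\setminus\{2\}$. There is no restriction on $\gamma$ or $d$; for $\alpha<2$ the lower bounds use a generic condition on the small jumps. For $\alpha=2$ the rate is logarithmic, and we determine it up to constants in every case.
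\end{abstract}
\maketitle

\section{Background and main results}
\subsection{Background}
Consider the time-inhomogeneous SDE on $\R^d$
\begin{equation}\label{sde}
\d X_t=(1+t)^{-\beta}F_*(X_t)\,\d t+\d L_t,\qquad X_0\sim\mu,
\end{equation}
where $F_*$ grows like $|x|^\gamma$. As the drift fades the solution spreads out, so a limit law can appear only after rescaling. In dimension one, Gradinaru and Offret \cite{GO} described the limits for Brownian noise. Gradinaru and Luirard \cite{GL} treated $\alpha$-stable noise for $1-\alpha/2<\gamma<\alpha$, with $\gamma\ge1$ when the drift dominates. These results concern convergence in distribution.

The first rates are due to Bao and Wang \cite[Theorems 1.1--1.4]{BW}, who work in any dimension. They prove upper bounds in Wasserstein-type distances for $\alpha<2$, and in a distance defined by $C^3$ test functions for $\alpha\ge2$. All their cases require $\gamma<\alpha$. When the drift dominates, they also need $\alpha>1$ and $\gamma\ge1$; if $\alpha\ge2$ they need $\gamma>1\vee(3-d/2)$, and if $\alpha=2$ they take $\beta=1$. No lower bounds are given. For sums of independent random variables, optimal total variation rates in the stable limit theorem were obtained by Li, Xu and Yang \cite{LXY}.

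This leaves two questions: for which parameters does the rescaled solution converge, and what is the true rate?

\subsection{Main results}
We use the hypotheses of \cite{BW} throughout. Write $\jb x=(1+|x|^2)^{1/2}$.
\begin{itemize}
\item[$({\bf H}_1)$] $L$ is a symmetric pure-jump L\'evy process with non-zero L\'evy measure
\[
\nu(\d z)=a(z)\I_{\{|z|\le1\}}\d z+c_*|z|^{-d-\alpha}\I_{\{|z|>1\}}\d z,\qquad c_*>0,\ \alpha\in(0,\infty].
\]
Here $a\ge0$ is even, $\int_{|z|\le1}|z|^2a(z)\,\d z<\infty$, and $a$ is radial if $\alpha>2$.
\item[$({\bf H}_2)$] $F_*(x)=\lambda x\jb x^{\gamma-1}$, where $\lambda\neq0$ and $\beta,\gamma>0$.
\end{itemize}
Set
\[
\ab=\alpha\wedge2,\qquad\kappa=\ab+\gamma-1,\qquad\beta_c=\kappa/\ab,\qquad\sigma=|\alpha-2|\wedge2 .
\]
For $\ell\ge1$, let $\tau(\ell)=\ell^{\ab}$ if $\alpha\ne2$, and $\tau(\ell)=\ell^2/(1+\ln\ell)$ if $\alpha=2$. There are three regimes. In each we define a scale $\ell_t\ge1$, two constants $(\bar\theta,\bar\lambda)$, and the \emph{admissible} parameters.
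\begin{itemize}
\item[(I)] $\beta>\beta_c$; or $\alpha=2$, $\beta=\beta_c$ and $\gamma<1$. Here $\tau(\ell_t)=1+t$ and $(\bar\theta,\bar\lambda)=(1/\ab,0)$. Admissible means $\lambda<0$ or $\gamma\le1$.
\item[(II)] $\beta=\beta_c$, with $\gamma=1$ if $\alpha=2$. Here $\tau(\ell_t)=1+t$ and $(\bar\theta,\bar\lambda)=(1/\ab,\lambda)$. Admissible means $\lambda<0$, or $\gamma<1$, or $\gamma=1$ and $\lambda<1/\ab$.
\item[(III)] $\beta<\beta_c$; or $\alpha=2$, $\beta=\beta_c$ and $\gamma>1$. Here $\tau(\ell_t)\ell_t^{\gamma-1}=(1+t)^\beta$ and $(\bar\theta,\bar\lambda)=(0,\lambda)$. Admissible means $\lambda<0$.
\end{itemize}
Since $\beta>0$, we have $\kappa>0$ in (II) and (III).

For $\alpha<2$, let $\A$ be the generator of the stable process with L\'evy measure $c_*|z|^{-d-\alpha}\d z$. For $\alpha\ge2$, let $\A=\frac D2\Delta$, where $D=\nu(|\cdot|^2)/d$ if $\alpha>2$, and $D$ is $c_*$ times the volume of the unit ball if $\alpha=2$. The limiting generator is
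\[
\bar\LL=\A+b\cdot\nabla,\qquad b(x)=-\bar\theta x+\bar\lambda x|x|^{\gamma-1}.
\]
A probability measure $\pi$ is \emph{stationary} if $\pi(\bar\LL f)=0$ for all $f\in C_c^\infty(\R^d)$. For admissible parameters we fix a stationary law $\pi$ as follows. If $\alpha\ge2$, it has density proportional to $\exp\{D^{-1}(-\bar\theta|x|^2+2\bar\lambda|x|^{1+\gamma}/(1+\gamma))\}$. If $\alpha<2$ and (I) holds, it is the law of the stable process at time one. Otherwise it is any rotation invariant stationary law. Such a law exists by Lemma \ref{stat}, and Theorem \ref{T1} shows that there is only one. In the cases treated in \cite{BW}, $\pi$ is, up to the choice of scale, the invariant measure used there.

Let $\mathcal P_q$ be the set of laws with finite $q$-th moment. For a signed measure or a function $m$, put $\|m\|_{(q)}=\int\jb x^q|m|(\d x)$. Thus $\|m\|:=\|m\|_{(0)}$ is the total variation norm. We study
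\[
\EE(t)=\sup_{u\ge t}\big\|{\rm Law}(X_u/\ell_u)-\pi\big\| .
\]

\subsubsection{\bf Asymptotics: the whole parameter range}
\begin{theorem}\label{T1}
{\rm(1)} If the parameters are admissible, then $X$ does not explode and $\EE(t)\to0$ for every initial law $\mu$. If also $\alpha\neq2$ and $\mu\in\mathcal P_q$ for some $q\in(0,\ab)$, then $\EE(t)\le Ct^{-c}$ for some $C,c>0$ and all $t\ge1$. Unless {\rm(III)} holds with $\gamma<1$, such a bound also holds for $\|{\rm Law}(X_t/\ell_t)-\pi\|_{(q)}$.

{\rm(2)} If the parameters are not admissible, then for every $\mu$ either $X$ explodes with positive probability, or $(X_t/\ell_t)_{t\ge0}$ is not tight.
\end{theorem}

The distances $\mathcal W_{|\cdot|^{\theta_1}\wedge|\cdot|^{\theta_2}}$ and ${\rm d}_{\mathcal F_c}$ of \cite{BW} are at most $C\|\cdot\|_{(\theta_2)}$ and $\|\cdot\|$, respectively. Replacing $1+t$ by $t$ in $\ell_t$ costs only a negative power of $t$ in these distances. Hence Theorem \ref{T1} contains the convergence statements of \cite[Theorems 1.1--1.3]{BW}. It also removes their restrictions on $\alpha$, $\gamma$ and $d$.

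\subsubsection{\bf Asymptotics: exact exponents for $\alpha\neq2$}
For $\alpha<2$ let
\[
\Sigma=\int_{|z|\le1}z\otimes z\,\big(a(z)-c_*|z|^{-d-\alpha}\big)\,\d z .
\]
We call $\nu$ \emph{generic} if $\alpha\ge2$ or $\Sigma\ne0$.

\begin{theorem}[$\beta<\beta_c$]\label{T2}
Let $\alpha\ne2$, $\beta<\beta_c$, $\lambda<0$, and $\mu\in\mathcal P_q$ for all $q<\ab$. Put $\zeta=1\wedge\frac{\kappa}{1-\gamma}$ if $\gamma<1$, and $\zeta=1$ otherwise. If $\nu$ is generic, then
\begin{equation}\label{Lam}
\EE(t)=t^{-\Lambda+o(1)},\qquad\Lambda=\min\Big\{\zeta\Big(1-\frac\beta{\beta_c}\Big),\ \frac{\beta\sigma}\kappa,\ \frac{\beta(d+\kappa)}{\kappa}\Big\},
\end{equation}
where the last entry is omitted if $\gamma=1$. If $\nu$ is not generic and $\gamma\neq1$, then \eqref{Lam} holds with $\sigma$ replaced by $2$. This includes exactly stable noise.
\end{theorem}

The first entry of \eqref{Lam} measures the lag behind the moving equilibrium. The second measures the error in the scaling limit of the noise. The third comes from the singularity of $b$ at the origin, and matters only when $d=1$.

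\begin{theorem}[$\beta\ge\beta_c$]\label{T3}
Let $\alpha\ne2$ and $\mu\in\mathcal P_q$ for all $q<\ab$. Assume that $\beta>\beta_c$ with admissible parameters, or that $\beta=\beta_c$ and $\lambda<0$. Put $\Lambda_0=1\wedge(1/\ab)$ and
\[
\Lambda=\begin{cases}\sigma/\ab,&\beta=\beta_c,\\
(\sigma/2)\wedge(\beta-\beta_c),&\beta>\beta_c,\ \alpha>2,\\[1mm]
\dfrac\sigma\alpha\wedge\dfrac{\beta-\beta_c}{1\vee(\beta-1)},&\beta>\beta_c,\ \alpha<2.\end{cases}
\]
Then $\EE(t)\le t^{-(\Lambda\wedge\Lambda_0)+o(1)}$. If $\nu$ is generic, and either $1\le\alpha\le3$ or $\Lambda<\Lambda_0$, then $\EE(t)=t^{-\Lambda+o(1)}$.
\end{theorem}

Note that $\Lambda\le\Lambda_0$ when $1\le\alpha\le3$. For generic $\nu$, Theorems \ref{T2} and \ref{T3} thus give the exact total variation exponent for every choice of $(\alpha,\beta,\gamma,\lambda)$ in \cite[Theorem 1.1]{BW}. The change at $\beta=2$ is a memory effect: very large early jumps are pulled back while the drift is still strong. The cap $\Lambda_0$ cannot be dropped in general. Indeed, if $\gamma=1<\beta$ and $X_0=x\ne0$, then $X_t-c_tx$ is symmetric for constants $c_t\to c>0$, and testing with a sine function gives $\EE(t)\ge c't^{-1/\ab}$.

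\subsubsection{\bf Asymptotics: exact order for $\alpha=2$}
\begin{theorem}[$\alpha=2$]\label{T4}
Let $\alpha=2$, let the parameters be admissible, and let $\mu\in\mathcal P_q$ for some $q>0$. Then, as $t\to\infty$,
\[
\EE(t)\asymp(\ln t)^{-\Lambda},\qquad\Lambda=\begin{cases}(1-\gamma)/2,&\beta=\beta_c,\ \gamma<1,\\(\gamma-1)/(\gamma+1),&\beta=\beta_c,\ \gamma>1,\\1,&\text{otherwise}.\end{cases}
\]
\end{theorem}

For $\beta\ne\beta_c$, the bound in \cite[Theorem 1.4]{BW} is $(\ln t)^{-1/2}$. For $\beta=\gamma=1$ the bound displayed there is $(\ln t)^{\lambda-1/2}$, but its proof also produces a term $\ln\ln t/\ln t$, which is consistent with our lower bound.

Some questions remain open. We do not remove the $o(1)$ in Theorems \ref{T2} and \ref{T3}. For admissible parameters outside their exactness statements, such as $\beta=\beta_c$ with $\lambda>0$ or $\alpha\notin[1,3]$, we prove a polynomial rate but do not identify the best one.

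The space-time rescaling is that of \cite{GO,GL,BW}. After that step our argument differs from \cite{BW} in three ways.
\begin{enumerate}
\item We couple two copies of the true process, rather than the true process and its limit. The coupling is a multiscale version of the refined basic coupling of Luo and Wang \cite{LW}.
\item We insert the limit density into the forward equation of the true process. Derivatives then fall on this density, and no regularity of the limiting semigroup is needed.
\item The lower bounds come from testing the forward equation at the spatial scale where each error is located.
\end{enumerate}

Section \ref{s2} contains the coupling estimates. Section \ref{s3} treats the noise generator and the limit law. Section \ref{s4} gives general upper and lower bounds, and Sections \ref{s5}--\ref{s7} prove the theorems. The parameters are admissible except in the proof of Theorem \ref{T1}(2). We write $A\lesssim B$ for $A\le CB$, where $C$ is independent of the time and space variables, and $A\asymp B$ for $A\lesssim B\lesssim A$.

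\section{Uniform-in-time merging estimates: the coupling approach}\label{s2}
\subsection{The rescaled process}
Put $s=s(t)=\int_0^t\d u/\tau(\ell_u)$, $h_s=1/\ell_t$ and $Y_s=X_t/\ell_t$. Let $\mu_s$ be the law of $Y_s$, so that $\mu_0=\mu$, and let $P_{s,s'}$ be the transition operators of $Y$. We often write $h$ for $h_s$. The generator of $Y$ is $\LL_s=\A_{h}+b_s\cdot\nabla$, where
\[
\A_hf(x)=\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\nu_h(\d z),\qquad b_s(x)=-\theta_sx+\lambda_sB_h(x).
\]
Here $\nu_h$ is $\tau(1/h)$ times the image of $\nu$ under $z\mapsto hz$, and
\[
B_h(x)=x(h^2+|x|^2)^{(\gamma-1)/2},\qquad\theta_s=-\partial_s\ln h_s,\qquad\lambda_s=\lambda\tau(\ell_t)\ell_t^{\gamma-1}(1+t)^{-\beta}.
\]
By $({\bf H}_1)$,
\begin{equation}\label{nuh}
\sup_{0<h\le1}\int(|z|^2\wedge|z|^q)\,\nu_h(\d z)<\infty,\qquad0\le q<\ab .
\end{equation}
Define $n(h)=h^\sigma$ if $\alpha\notin\{2,4\}$, $n(h)=1/\ln(\e/h)$ if $\alpha=2$, and $n(h)=h^2\ln(\e/h)$ if $\alpha=4$. In (I) and (II) we have $s=\ln(1+t)$ and
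\begin{equation}\label{par1}
\begin{aligned}
&\theta_s=1/\ab,\quad\lambda_s=\lambda\e^{-(\beta-\beta_c)s},\quad h_s=\e^{-s/\ab}&&(\alpha\ne2),\\
&\theta_s=1/(2-n(h)),\quad\lambda_s=\lambda\e^{-(\beta-\beta_c)s}n(h)^{(1-\gamma)/2}&&(\alpha=2).
\end{aligned}
\end{equation}
In (III) we have $\lambda_s=\lambda$ and
\begin{equation}\label{par2}
\begin{aligned}
&\theta_s=(\beta/\kappa)(1+t)^{\beta/\beta_c-1}\asymp(1+s)^{-1},\quad h_s=(1+t)^{-\beta/\kappa}&&(\alpha\ne2),\\
&\theta_s\asymp(1+t)^{\beta/\beta_c-1}n(h)^{(\gamma-1)/(\gamma+1)}&&(\alpha=2).
\end{aligned}
\end{equation}
In all cases $(\theta_s,\lambda_s,h_s)\to(\bar\theta,\bar\lambda,0)$, $h_{s+1}\asymp h_s$ and $s\gtrsim\ln(1+t)$. Let $\gamma_*$ equal $1$, $1\vee\gamma$ and $\gamma$ in (I), (II) and (III), respectively. Put $V_q(x)=\jb x^q$.

\begin{lemma}\label{lyap}
Let $(1-\gamma_*)^+<q<\ab$. For large $s$, both $\LL_sV_q$ and $\bar\LL V_q$ are at most $C-cV_{q+\gamma_*-1}$. The process does not explode, and
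\begin{equation}\label{mom}
\int_0^S\mu_s(V_{q+\gamma_*-1})\,\d s\lesssim S+\mu(V_q);\qquad\mu_s(V_q)\lesssim1+\e^{-cs}\mu(V_q)\quad\text{if }\gamma_*\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
The second differences of $V_q$ are $O(|z|^2\wedge|z|^q)$, so $\A_hV_q$ and $\A V_q$ are uniformly bounded. Admissibility gives $x\cdot b_s(x)\le C-c\jb x^{1+\gamma_*}$ for large $s$, and the same for $b$. It also gives $x\cdot b_s(x)\le C\jb x^2$ for all $s$. Now apply It\^o's formula with localisation.
\end{proof}

\subsection{The coupling}
There are finite measures $\nu^j$ with $\sum_j\nu^j\le\nu$, and numbers $k_j=k_02^j$ and $c_j=c_02^{-j\alpha}$, such that the densities satisfy
\[
\int\nu^j(z)\wedge\nu^j(z+v)\,\d z\ge2c_j\qquad\text{for }|v|\le k_j .
\]
For $\alpha<\infty$ and $j\ge0$, restrict $\nu$ to $\{2^j<|z|\le2^{j+1}\}$ and take $k_0=1/4$. For $\alpha=\infty$ use only $j=0$: take any finite non-zero part of $\nu$, and use the continuity of translations in $L^1$. Let $m_{j,v}$ be the multiple of $(\nu^j(z)\wedge\nu^j(z+v))\d z$ that has mass $c_j$.

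We couple two solutions $X,X'$ of \eqref{sde}. While $U=X-X'\neq0$, put $v=(|U|\wedge k_j)U/|U|$ for each $j$. The pair makes the jumps $(z,z+v)$ and $(z+v,z)$, each with intensity $m_{j,v}(\d z)$. All the remaining intensity of $\nu$ is used for common jumps. After meeting, the two copies move together. Each marginal has jump intensity $\nu$. Since $\sum_j\nu^j$ is finite, the pair is constructed by interlacing.

Let $r=|Y-Y'|$ be the rescaled distance, and let $T$ be the rescaled time elapsed until it vanishes. For each $j$ and each sign, $r$ jumps to $r\pm(r\wedge hk_j)$ at rate $\tau(1/h)c_j$. Summing only over $2^j\le1\vee(r/h)$ gives
\[
\sum_j\tau(1/h)c_j(r\wedge hk_j)^2\gtrsim r^2\Omega_h(r),\qquad\Omega_h(r):=\frac{\tau(1/h)}{\tau(1+r/h)} .
\]
If $\alpha\ne2$, then $\Omega_h(r)=(h+r)^{-\ab}$. If $\alpha=2$, then $\Omega_h(r)\gtrsim(h+r)^{-3/2}$ for bounded $r$.

The field $B_h$ is the gradient of a convex function, so it is monotone. If $\lambda>0$, then $\gamma\le1$ and $|B_h(x)-B_h(y)|\le C_1r(h+r)^{\gamma-1}$ for $|x-y|=r$, with $C_1=1$ if $\gamma=1$. Let $g$ be increasing and concave, with $g''$ increasing. Then $g(r+k)+g(r-k)-2g(r)\le k^2g''(r)/2$ for $0\le k\le r$. Hence the generator $\G_s$ of the pair satisfies
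\begin{equation}\label{G}
\G_sg(r)\le rg'(r)\Big\{-\theta_s+C_1\lambda_s^+(h+r)^{\gamma-1}+c\,\Omega_h(r)\frac{rg''(r)}{g'(r)}\Big\},
\end{equation}
and also
\begin{equation}\label{Gind}
\G_s\I_{\{r>0\}}\le-c_0\tau(1/h)\I_{\{0<r\le k_0h\}} .
\end{equation}
At short distances the noise dominates the drift:
\begin{equation}\label{small}
\lambda_s^+(h_s+r)^{\gamma-1}/\Omega_{h_s}(r)\to0\qquad\text{as }(s,r)\to(\infty,0).
\end{equation}
This is clear if $\kappa>0$. If $\kappa\le0$, the ratio is at most $\lambda_s^+h_s^\kappa=\lambda^+(1+t)^{-\beta}$.

\subsection{Estimates over long time intervals}
We add a concave function of the distance to a Lyapunov function, as in \cite{EGZ}. In the subgeometric case we use a supermartingale from \cite{DFG}.

\begin{proposition}\label{merge}
Let $(1-\gamma_*)^+<q<\ab$. For all $s,u\ge0$ and $x\in\R^d$,
\[
\|\delta_xP_{s,s+u}-\delta_0P_{s,s+u}\|\lesssim\begin{cases}\jb x^q\e^{-cu},&\gamma_*\ge1,\\ \big(\jb x^{1-\gamma}/(1+u)\big)^{q/(1-\gamma)},&\gamma_*<1.\end{cases}
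\]
\end{proposition}
The left side is at most $2$, so the right side may be raised to any power in $(0,1]$. We use this remark for the later estimates too.

\begin{proof}
By Lemma \ref{lyap} we may assume that $s$ is large. Fix a large $K$ and $0<\eta<1\wedge\ab$. Let $g(r)=1-\exp(-Mr^\eta)$, so that $-rg''/g'=1-\eta+M\eta r^\eta$.

By \eqref{small}, the braces in \eqref{G} are at most $-c\Omega_h(r)$ on an interval $(0,r_0]$ that does not depend on $M$. For large $M$ the same is true on $[r_0,K]$. For $r>K$ they are non-positive, by admissibility. Also $r^\eta\Omega_h(r)\gtrsim1$ on $[k_0h,K]$. Together with \eqref{Gind}, this gives
\[
\G_s(g+\I_{\{r>0\}})\le-c\I_{\{0<r\le K\}} .
\]
Put $H(x,y)=g(|x-y|)+\I_{\{x\ne y\}}+\epsilon(V_q(x)+V_q(y))$. If $|x-y|>K$, then $|x|\vee|y|>K/2$. So for $K$ large and then $\epsilon$ small, Lemma \ref{lyap} yields
\[
\G_sH\le-cH^{1-(1-\gamma_*)^+/q}\qquad\text{on }\{x\ne y\}.
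\]
If $\gamma_*\ge1$, then $\e^{cu}H$ is a supermartingale up to $T$. If $\gamma_*<1$, put $m=q/(1-\gamma)>1$. The function $(H^{1/m}+cu/m)^m$ is concave in $H$, and so it is a supermartingale up to $T$. Since $H\ge2\epsilon$ and $H(x,0)\lesssim\jb x^q$, Markov's inequality gives the required bound on $\P(T>u)$.
\end{proof}

\subsection{Estimates for nearby starting points}
In this subsection $\alpha\ne2$. We write $A\lessapprox B$ if $A\le C_\epsilon h^{-\epsilon}B$ for every $\epsilon>0$, where $h$ is taken at the latest time involved. In the original clock this is a loss of $t^{o(1)}$.

\begin{proposition}\label{hold}
Let $0<u\le1$ and $h=h_s$.

{\rm(a)} Let $q=0$, or let $\gamma\le1$ and $0\le q<\ab$. Then
\[
\|\delta_xP_{s,s+u}-\delta_yP_{s,s+u}\|_{(q)}\lessapprox(|x-y|+h)\,u^{-1/\ab}(\jb x+\jb y)^q .
\]
If $u\ge h^\ab\ln^2(1/h)$, then $|x-y|+h$ may be replaced by $|x-y|+h^2$. The same holds for the operators $Q_{s,s'}$ obtained by setting $\lambda_s\equiv0$.

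{\rm(b)} Let $\gamma<1\le\eta<\ab$, $|g|\le V_{1-\gamma}$ and $w=P_{s,s+u}g$. Then for $|x|\le1$,
\[
|w(x)+w(-x)-2w(0)|\lessapprox(|x|+h)^\eta u^{-\eta/\ab}.
\]
\end{proposition}
\begin{proof}
Let $J$ be the sum of the rescaled lengths of those jumps of $L$ that exceed $2/h$ and occur in the rescaled time interval $[s,s+1]$. Let $\Xi$ be the supremum over this interval of the rest of the rescaled noise. By \eqref{nuh}, $\E J^q\lesssim1$ for $q<\ab$, and all moments of $\Xi$ are uniformly bounded. If $\gamma\le1$, Gronwall's inequality gives
\begin{equation}\label{sup}
\sup_{s\le s'\le s+1}\jb{Y_{s'}}\lesssim\jb{Y_s}+J+\Xi .
\end{equation}
In particular both assertions are trivial for $h$ bounded below, so let $s$ be large.

(a) For $u<h^\ab\ln^2(1/h)$ the bound is trivial. Otherwise define $R\ge h$ by $R^\ab=u/\ln^2(1/h)$. We may assume that $|x-y|\le R$. Use the coupling only for the indices with $2^j\le1/h$, and make all other jumps common. For $\eta<1$ let $G(r)=r^\eta+h^2\I_{\{r>0\}}$. By \eqref{G}--\eqref{small}, we have $\G G\le-cR^{-\ab}G$ on $(0,R]$.

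Hence $r$ exceeds $R$ before time $T\wedge u$ with probability at most $G(|x-y|)/R^\eta$. It stays in $(0,R]$ until time $u$ with probability at most $h^{-2}G(|x-y|)\e^{-c\ln^2(1/h)}$. Therefore
\[
\P(T>u)\lesssim\Big(\frac{|x-y|+h^2}R\Big)^\eta\le h^{-2(1-\eta)}\frac{|x-y|+h^2}{R}.
\]
As $\eta<1$ is arbitrary, this proves the case $q=0$.

The jumps counted in $J$ are common, and are independent of the other sources of randomness. So the last bound also holds conditionally on them. By \eqref{sup},
\[
\E[\jb{Y_{s+u}}^q;T>u]\lesssim\E[(\jb x^q+J^q+h^{-\epsilon});T>u]+\E[\Xi^q;\Xi^q>h^{-\epsilon}],
\]
and the last term is $O(h^2)$. The same holds for $Y'$. This proves (a).

(b) We may assume that $u\ge h^\ab\ln^3(1/h)$. Under $Q_{s,s+u'}$ the position is $cx+N_1+N_2$. Here $c\asymp1$, and $N_1,N_2$ are the independent contributions of the two halves of the time interval. We have
\[
\delta_{cx}+\delta_{-cx}-2\delta_0=(\delta_{cx}-\delta_0)*(\delta_0-\delta_{-cx}),\qquad\|m*m'\|_{(1)}\lesssim\|m\|_{(1)}\|m'\|_{(1)} .
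\]
Apply (a) with $q=1$ to each half. This gives
\begin{equation}\label{free}
\|(\delta_x+\delta_{-x}-2\delta_0)Q_{s,s+u'}\|_{(1)}\lessapprox\Big(1\wedge\frac{|x|+h}{u'^{1/\ab}}\Big)^2\le(|x|+h)^\eta u'^{-\eta/\ab}.
\end{equation}
Divide $[s,s+u/2]$ by points $s_k=s+k\delta$, $0\le k\le N$, with $\delta\asymp h^2$. Put $w_k=P_{s_k,s+u}g$. Then
\[
w=Q_{s,s_N}w_N+\sum_{k<N}Q_{s,s_k}e_k,\qquad e_k=(P_{s_k,s_{k+1}}-Q_{s_k,s_{k+1}})w_{k+1}.
\]
Run the processes with and without the term $\lambda_sB_h$ over one step, from the same point $y$ and with the same noise. They differ by at most $C\delta\sup|Y|^\gamma$. So the refined form of (a) with $q=1-\gamma$, together with \eqref{sup}, gives $|e_k(y)|\lessapprox\delta u^{-1/\ab}\jb y$. Also $|w_N|\lesssim V_1$.

Apply \eqref{free} to all terms except $k=0$, which is bounded directly. Since $\sum_{1\le k<N}\delta(k\delta)^{-\eta/\ab}\lesssim1$ and $u^{-1/\ab}\le u^{-\eta/\ab}$, assertion (b) follows.
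\end{proof}

\begin{proposition}\label{lip}
Assume {\rm(I)}, or {\rm(II)} with $\lambda<0$. For $0<\eta<1$ and all $u>0$,
\[
\|\delta_xP_{s,s+u}-\delta_yP_{s,s+u}\|\lessapprox(|x-y|+h_s)^\eta K_\eta(u),\qquad K_\eta(u):=\e^{-\eta u/\ab}(1\wedge u)^{-\eta/\ab}.
\]
\end{proposition}
\begin{proof}
For $u\le1$ use Proposition \ref{hold}(a). Let $u>1$. By \eqref{G} and \eqref{small}, $\G_sr^\eta\le\eta(-1/\ab+C\lambda_s^+)r^\eta$ for all $r>0$. Since $\int_0^\infty\lambda_s^+\d s<\infty$, we get $\E r_{s+u-1}^\eta\lesssim\e^{-\eta u/\ab}|x-y|^\eta$. Now use Proposition \ref{hold}(a) on the last unit interval, noting that $h_{s+u}=\e^{-u/\ab}h_s$.
\end{proof}

\section{Preliminaries on the noise and the limit law}\label{s3}
\subsection{Approximation of the noise generator}
\begin{lemma}\label{noise}
Let $\|\cdot\|_*$ be the supremum norm, or $\|\cdot\|_{(q)}$ with $0\le q<\ab$. For smooth $g$ and $0<h\le1$ we have $\|\A_hg\|_*\lesssim\|g\|_*+\|\nabla^2g\|_*$. If $\alpha<2$, then
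\[
\|(\A_h-\A)g\|_*\lesssim h^{2-\alpha}\|\nabla^2g\|_*,\qquad\|(\A_h-\A)g-\tfrac12h^{2-\alpha}\tr(\Sigma\nabla^2g)\|_*\lesssim h^{4-\alpha}\|\nabla^4g\|_* .
\]
If $\alpha\ge2$, then $\|(\A_h-\A)g\|_*\lesssim n(h)(\|g\|_*+\|\nabla^2g\|_*+[g])$. Here $[g]=\|\nabla^4g\|_*$ for $\alpha>2$. For $\alpha=2$ we take $[g]=\sup_{|z|\le1}|z|^{-\epsilon}\|\nabla^2g(\cdot+z)-\nabla^2g\|_*$, with any fixed $\epsilon\in(0,1)$.
\end{lemma}
\begin{proof}
Translation by $z$ has norm $O(\jb z^q)$, with $q=0$ for the supremum norm. The first bound thus follows from \eqref{nuh}.

For $\alpha<2$, the two L\'evy measures differ by $h^{-\alpha}$ times the image of $(a(z)-c_*|z|^{-d-\alpha})\I_{\{|z|\le1\}}\d z$ under $z\mapsto hz$. Taylor's formula gives both claims.

For $\alpha>2$, the covariance of $\nu_h$ is $DI_d$. The remainder after the second order Taylor term is controlled by $\int(|z|^4\wedge|z|^2)\nu_h(\d z)\lesssim n(h)$.

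For $\alpha=2$, the jumps with $|z|\le h$ or $|z|>1$ contribute $O(n(h))(\|g\|_*+\|\nabla^2g\|_*)$. On $h<|z|\le1$ we have $\nu_h(\d z)=n(h)c_*|z|^{-d-2}\d z$. These jumps contribute $n(h)\ln(1/h)\A g=(1-n(h))\A g$, up to an error $O(n(h)[g])$.
\end{proof}

\subsection{Regularity of the limit law}
We write $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. Unless stated otherwise, $\phi$ is a smooth radial probability density supported in the unit ball.

For $\alpha<2$, the Fourier transform of powers of $|x|$ gives the classical distributional identity
\begin{equation}\label{riesz}
\A|x|^{z+\alpha}=C_0(z+\alpha)m(z)|x|^z,\qquad m(z)=\frac{\Gamma(\frac{d+\alpha+z}2)\,\Gamma(-\frac z2)}{\Gamma(\frac{d+z}2)\,\Gamma(1-\frac{\alpha+z}2)},
\end{equation}
for $-(d\wedge\alpha)<\Re z<0$, where $C_0>0$. Note that $m>0$ on $(-d,0)$.

\begin{lemma}\label{stat}
A rotation invariant stationary law exists. If $\alpha<2$ and {\rm(II)} or {\rm(III)} holds, every stationary law satisfies $\pi(|x|^z)<\infty$ for $-(d\wedge\alpha)<z<\alpha+\gamma_*-1$.
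\end{lemma}
\begin{proof}
For $f\in C_c^\infty$, Lemma \ref{noise} shows that $\LL_sf\to\bar\LL f$ uniformly. By Dynkin's formula, every weak limit point of $S^{-1}\int_0^S\mu_s\d s$ is therefore stationary. For $\mu=\delta_0$ these averages are tight by \eqref{mom}. Averaging a limit point over rotations proves existence.

Choose smooth concave increasing functions $\psi_n$, each constant near infinity, with $\psi_n'\uparrow1$. Then
\[
0=\pi(\bar\LL\psi_n(V_q))\le C-c\,\pi\big(\psi_n'(V_q)V_{q+\gamma_*-1}\big).
\]
This gives the moments of non-negative order.

Let $-(d\wedge\alpha)<\Re z<0$ and $f=|\cdot|^{z+\alpha}*\phi_\delta$. These moments and a cut-off at infinity show that $\pi(\bar\LL f)=0$. By \eqref{riesz}, this reads
\begin{equation}\label{mel0}
C_0(z+\alpha)m(z)\,\pi(|\cdot|^z*\phi_\delta)=-\pi(b\cdot\nabla f).
\end{equation}
Uniformly in $\delta$, we have $|\nabla f(x)|\lesssim|x|^{\Re z+\alpha-1}$. For real $z$, Fatou's lemma now shows that $\pi(|x|^{z+\kappa})<\infty$ implies $\pi(|x|^z)<\infty$. Induction in steps of $\kappa$ finishes the proof.
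\end{proof}

The tail exponent in the next proposition appears, for $d=1$ and $\gamma\ge1$, in the physics literature \cite{CGKMT}. The use of a functional equation for the Mellin transform follows Kuznetsov \cite{K} and Kuznetsov and Pardo \cite{KP}.

\begin{proposition}\label{dens}
Assume $\alpha\ge2$ or {\rm(III)}. Then $\pi$ has a continuous radial density $p$, smooth away from $0$, with $p(0)>0$. For $0<\kappa'<\kappa\wedge2$ and $k\ge0$,
\begin{equation}\label{symb}
|\nabla^k(p-p(0))|\lesssim|x|^{\kappa'-k}\quad(|x|\le1),\qquad|\nabla^kp|\lesssim|x|^{-d-\kappa-k}\quad(|x|\ge1).
\end{equation}
If $\alpha<2$, then $p\sim c|x|^{-d-\kappa}$ with $c>0$ and $x\cdot\nabla p\sim-(d+\kappa)p$ as $|x|\to\infty$. If also $\kappa<2$, then $p(x)=p(0)+(c_1+o(1))|x|^\kappa$ as $x\to0$, for some $c_1\in\R$.
\end{proposition}
\begin{proof}
For $\alpha\ge2$ this is read off from the formula for $p$, whose derivatives decay faster than any power. Let $\alpha<2$. The function $M(z)=\pi(|x|^z)$ is analytic for $-(d\wedge\alpha)<\Re z<\kappa$, and is bounded on closed substrips. Since $||\cdot|^z*\phi_\delta|\lesssim|x|^{\Re z}$, dominated convergence in \eqref{mel0} gives
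\begin{equation}\label{mel}
M(z+\kappa)=(C_0/|\lambda|)\,m(z)M(z).
\end{equation}
This continues $M$ to a meromorphic function on $\mathbb C$ whose poles are real.

\emph{Step 1: $M$ decays exponentially in vertical strips.} For real $a_1,a_2$, consider the equation
\[
W(z+\kappa)=W(z)\,\Gamma(z/2+a_1)/\Gamma(z/2+a_2),\qquad|\Im z|>1.
\]
Let $W_0(z)=(\Gamma(z/\kappa)(\kappa/2)^{z/\kappa})^{a_1-a_2}z^{c}$. By Stirling's formula, for a suitable real $c$ the ratio $W_0(z+\kappa)/W_0(z)$ equals the required one times $\e^{e(z)}$, where $e(z)=O(|z|^{-2})$ when $\Re z$ is bounded below. Hence $W=W_0\exp\sum_{n\ge0}e(z+n\kappa)$ is an analytic solution without zeros. In vertical strips it satisfies
\[
\ln|W(z)|=-(a_1-a_2)\frac{\pi|\Im z|}{2\kappa}+O(\ln(2|z|)).
\]
Let $W_1$ and $W_2$ correspond to $(a_1,a_2)=(\frac{d+\alpha}2,\frac d2)$ and $(1-\frac\alpha2,0)$. Then
\[
\widetilde W(z)=(C_0/|\lambda|)^{z/\kappa}W_1(z)W_2(\kappa-z)
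\]
solves \eqref{mel}, and $\ln|\widetilde W(z)|\sim-\pi|\Im z|/(2\kappa)$. So on $\{\Im z>1\}$ the ratio $M/\widetilde W$ is $\kappa$-periodic and is $O(\e^{\pi\Im z/\kappa})$. As a function of $\xi=\e^{2\pi iz/\kappa}$ it is $O(|\xi|^{-1/2})$, so its singularity at $\xi=0$ is removable. Thus $|M|\lesssim|\widetilde W|$ for $\Im z\ge2$. Conjugation deals with $\Im z\le-2$.

\emph{Step 2: inversion.} By Step 1, $\pi$ has a density with $|x|^dp(x)=c\int_\R|x|^{-iy}M(iy)\,\d y$. We may differentiate under the integral and shift the contour.

By \eqref{mel}, $M$ is analytic for $-d<\Re z<\kappa$ and positive on $(-d,\kappa)$. It has simple poles at $\kappa$ and $-d$, whose residues are non-zero multiples of $M(0)$ and $M(\kappa-d)$. It has no other pole with $-d-(\kappa\wedge2)<\Re z\le\kappa$. If $\kappa<2$, the point $-d-\kappa$ is at most a simple pole. Shifting the contour to the right for $|x|\ge1$, and to the left for $|x|\le1$, gives all the assertions.
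\end{proof}

If $\gamma=1$ or (I) holds, then $p$ is a Gaussian or stable density, and is smooth everywhere. For a stable density, the statements at infinity hold with $\alpha$ in place of $\kappa$.

\section{General upper and lower bounds}\label{s4}
\subsection{Comparison with an approximate solution}
From now on $S=s(t)$ and $u=S-s$. Given $f\in C_c^\infty$ with $|f|\le1$, put $v_s=P_{s,S}f$ and $\tilde v_s=v_s-v_s(0)$. Such functions $f$ determine the total variation norm. We identify a function with the measure having it as density.

\begin{lemma}\label{duh}
Let $(\rho_s)_{s_1\le s\le S}$ be smooth probability densities, of class $C^1$ in $s$ with values in $L^1$. Suppose that $\nabla^2\rho_s$, $\jb x^{-1}b_s\rho_s$ and $\dv(b_s\rho_s)$ are bounded in $L^1$. Put $\RR_s=\A_h\rho_s-\dv(b_s\rho_s)-\partial_s\rho_s$. Then
\begin{equation}\label{D}
(\mu_S-\rho_S)(f)=(\mu_{s_1}-\rho_{s_1})(\tilde v_{s_1})+\int_{s_1}^S\RR_s(\tilde v_s)\,\d s .
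\end{equation}
\end{lemma}
\begin{proof}
Multiply $b_s$ by a smooth cut-off $\chi(x/n)$. As the noise is additive, the corresponding $v^n_s$ has bounded spatial derivatives and solves the backward equation. Hence $\frac{\d}{\d s}\rho_s(v_s^n)=-\RR_s^n(v^n_s)$, and $\RR^n_s$ has integral zero. As $n\to\infty$, we have $\RR_s^n\to\RR_s$ boundedly in $L^1$. Also $v^n\to v$ pointwise, because there is no explosion. Finally $\mu_S(f)=\mu_{s_1}(v_{s_1})$.
\end{proof}

In the setting of Proposition \ref{dens} we take $\rho_s=p*\phi_{h_s}$. It satisfies the hypotheses of Lemma \ref{duh} by \eqref{symb}. We have $\A p=\dv(bp)$ and $\partial_s\rho_s=\theta_s\dv(x\phi_h)*p$. These give
\begin{equation}\label{res}
\begin{split}
\RR_s&=\RR^0_h+(\theta_s-\bar\theta)\,\phi_h*\dv(xp)-(\lambda_s-\bar\lambda)\dv(B_h\rho_s),\\
\RR_h^0&:=(\A_h-\A)\rho_s+\bar\lambda\dv\big(\phi_h*(B_0p)-B_h\rho_s\big).
\end{split}
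\end{equation}
Each term is an even function.

\begin{lemma}\label{resl}
Assume $\alpha\ge2$ or {\rm(III)}, and let $0\le\eta<\ab$. If $\alpha\ne2$, then
\[
\int(h+|x|)^\eta|\RR_h^0|\,\d x\lessapprox h^{\sigma\wedge(d+(\kappa\wedge2)-\ab+\eta)},\qquad\|\rho_s-p\|\lessapprox h^{2\wedge(d+\kappa)} .
\]
If $\alpha=2$ or $\gamma=1$, then $\|\RR_h^0\|_{(\eta)}+\|\rho_s-p\|\lesssim n(h)$. For non-generic $\nu$ one may take $\sigma=2$ and $n(h)=h^2$.
\end{lemma}
\begin{proof}
Use Taylor's formula and \eqref{symb} on $\{|x|>2h\}$, and direct bounds on $\{|x|\le2h\}$. This gives the claim on $\rho_s-p$, and
\begin{equation}\label{loc}
|\dv(\phi_h*(B_0p)-B_h\rho_s)|\lesssim h^2(h+|x|)^{\gamma-3}\jb x^{-d-\kappa}.
\end{equation}
The integral of \eqref{loc} against $(h+|x|)^\eta$ is $\lessapprox h^{2\wedge(d+\kappa-\ab+\eta)}$, which is small enough.

For the noise term, write $p=p^\infty+\sum_\delta p^\delta$, where $\delta$ runs over the dyadic numbers in $[h,1]$. Here $p^\delta$ is $p-p(0)$ times a smooth cut-off to $\{\delta/4\le|x|\le\delta\}$; for the smallest $\delta$ the cut-off is to $\{|x|\le\delta\}$. The function $p^\infty$ is smooth, and contributes $O(n(h))$ by Lemma \ref{noise}.

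By \eqref{symb}, $p^\delta*\phi_h=\delta^{\kappa'}g_\delta(\cdot/\delta)$, where the $g_\delta$ are supported in $\{|x|\le2\}$ and are bounded in $C^4$. For $\alpha\neq2$ we have the scaling relation
\[
(\A_h-\A)[g(\cdot/\delta)]=\delta^{-\ab}[(\A_{h/\delta}-\A)g](\cdot/\delta).
\]
So by Lemma \ref{noise}, $p^\delta$ contributes $O(\delta^{d+\kappa'-\ab+\eta}n(h/\delta))$. Sum over $\delta$ and let $\kappa'\uparrow\kappa\wedge2$.

If $\alpha=2$, apply Lemma \ref{noise} directly to $\rho_s$. By \eqref{symb}, $[\rho_s]$ is bounded for $\epsilon<\gamma\wedge1$. The term \eqref{loc} and $\rho_s-p$ contribute positive powers of $h$. If $\gamma=1$, then $p$ is smooth and Lemma \ref{noise} again applies directly. In that case the left side of \eqref{loc} equals $|\dv(x\phi_h)*p|\lesssim h^2\jb x^{-d-\kappa-2}$.
\end{proof}

\subsection{Lower bounds by test functions}
Replace $\mu_s$ by $\pi$ in Dynkin's formula. For $f\in C_c^\infty$ and $S'>S$, this gives
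\begin{equation}\label{low}
\Big|\int_S^{S'}\pi\big((\LL_s-\bar\LL)f\big)\,\d s\Big|\le\EE(t)\Big(2\|f\|_\infty+\int_S^{S'}\|\LL_sf\|_\infty\d s\Big).
\end{equation}
Let $\varepsilon_s$ equal $|\lambda_s|$, $0$ and $\theta_s$ in (I), (II) and (III), respectively. By \eqref{par1} and \eqref{par2}, $\varepsilon_s/n(h_s)$ has a limit $l\in[0,\infty]$.

\begin{lemma}\label{lowl}
Let $\nu$ be generic. If $l=\infty$, or $\alpha<4$, or {\rm(III)} holds, then $\EE(t)\gtrsim\varepsilon_S+n(h_S)$ for large $t$. If $\nu$ is not generic, {\rm(III)} holds and $\gamma\ne1$, then the same is true with $n(h)=h^2$.
\end{lemma}
\begin{proof}
By \eqref{low} with $S'=S+1$, it suffices to find $f\in C_c^\infty(\R^d\setminus\{0\})$ such that $I_s:=\pi((\LL_s-\bar\LL)f)\gtrsim\varepsilon_s+n(h_s)$ for large $s$. Define the distributions $N_k=\dv(|x|^{k-1}x\,\pi)$ on $\R^d\setminus\{0\}$. Then
\[
I_s=\pi((\A_h-\A)f)+(\theta_s-\bar\theta)N_1(f)-(\lambda_s-\bar\lambda)N_\gamma(f)-\tfrac{\gamma-1}2\lambda_sh^2N_{\gamma-2}(f)+O(h^4).
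\]
Let $N$ equal $-{\rm sgn}(\lambda)N_\gamma$, $0$ and $N_1$ in the three regimes. If $l=\infty$, then $I_s/\varepsilon_s\to N(f)$. Moreover $N\ne0$ near the origin, because $p(0)>0$. So assume that $l<\infty$.

\emph{Case $\alpha<2$ and $\Sigma\ne0$.} Here $I_s/n(h)\to(N'+lN)(f)$, where $N'=\frac12\tr(\Sigma\nabla^2\pi)$. Suppose that $N'$ were supported at $0$. Then $(\xi\cdot\Sigma\xi)\hat\pi(\xi)$ would be a polynomial, so $\hat\pi$ would be a bounded polynomial on almost every line through $0$. This forces $\pi=\delta_0$, which is false by Lemma \ref{stat} or by the choice of $\pi$. This settles $l=0$, and in particular (II).

Let $l>0$. At infinity $N'=O(|x|^{-2}p)$. In (III) we have $N_1\sim-\kappa p$, which dominates $N'$. In (I) we have $N_\gamma=(\gamma-1-\alpha+o(1))|x|^{\gamma-1}p$, which dominates $N'$ unless $\gamma=1+\alpha$. In that last case $N_\gamma\sim c|x|^\alpha$ at the origin, while $N'$ is smooth. So $N'+lN\ne0$ in every case.

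\emph{Case $\alpha<2$ and $\Sigma=0$.} Here $I_s/h^2$ converges to the value at $f$ of
\[
\dv\big((l+\tfrac{\gamma-1}2|\lambda||x|^{\gamma-3})xp\big).
\]
If this vanishes, then $(l+\frac{\gamma-1}2|\lambda||x|^{\gamma-3})|x|^dp$ is constant. It tends to zero at infinity, so it is zero. That is impossible, since $l\ge0$ and $\gamma\ne1$.

\emph{Case $2\le\alpha<4$.} Take $f=f_0(\cdot/R)$, where $0\le f_0\not\equiv0$ is supported in $\{1<|x|<2\}$. For $|x|<R$ we have $(\LL_s-\bar\LL)f=\A_hf\ge0$. For $|x|\le1$ this is at least $cn(h)R^{-\alpha}$. For $|x|\ge R$ we have $|(\LL_s-\bar\LL)f|\le CR^Cn(h)$. The tail of $\pi$ decays faster than any power, so a large fixed $R$ works.

\emph{Case $\alpha\ge4$, in {\rm(III)}.} Taylor's formula and isotropy give $(\A_h-\A)f=n(h)(c\Delta^2f+o(1))$ uniformly, with $c>0$. Thus
\[
I_s/n(h)\to(c\Delta^2p+c'N_{\gamma-2}+lN_1)(f)
\]
for some $c'\in\R$. Let $w=-x\cdot\nabla\ln p$, which is a positive multiple of $|x|^{1+\gamma}$. Then $N_1/p=d-w$, and at infinity
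\[
(c\Delta^2p+c'N_{\gamma-2})/p=c|x|^{-4}\big(w^4-(6\gamma+2d-2)w^3+O(w^2)\big).
\]
Cancellation of the leading terms forces $\gamma=1/3$. Cancellation of the next terms then forces $6\gamma+2d-2=d$, that is, $d=0$. So the limit is not identically zero.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s5}
For non-generic $\nu$ we read $\sigma=2$ in this section. By \eqref{par2}, $S\asymp t^{1-\beta/\beta_c}$. On $[S/4,2S]$ we have $\theta_s\asymp1/S$ and $h_s\asymp t^{-\beta/\kappa}$.

\subsection{The upper bound}
Apply \eqref{D} with $\rho_s=p*\phi_h$ and some $s_1\in[S/4,S/2]$. By \eqref{res} and \eqref{symb},
\[
|\RR_s-\RR_h^0|\lesssim S^{-1}\jb x^{-d-\kappa}.
\]

\emph{Step 1: the initial term and $\RR_s-\RR_h^0$.} If $\gamma\ge1$, both contribute $O(1/S)$, by Proposition \ref{merge} and \eqref{mom}. Let $\gamma<1$ and $0<\zeta'<\zeta$, and put $q_1=(1-\gamma)\zeta'<\kappa$. Proposition \ref{merge} gives $|\tilde v_s|\lesssim V_{q_1}u^{-\zeta'}$. By \eqref{mom} with $q=q_1+1-\gamma<\ab$, we can choose $s_1$ so that
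\begin{equation}\label{s1}
\mu_{s_1}(V_{q_1})\lesssim1+\mu(V_q)/S .
\end{equation}
Both contributions are then $O(S^{-\zeta'})$.

\emph{Step 2: the term $\RR_h^0$.} If $\gamma=1$, it contributes $O(n(h))$ by Lemma \ref{resl} and Proposition \ref{merge}. Otherwise let $\eta_*=\ab$ if $\gamma<1$, and $\eta_*=1\wedge\ab$ if $\gamma>1$. We claim that for $\eta<\eta_*$ close to $\eta_*$,
\begin{equation}\label{key}
|v_s(x)+v_s(-x)-2v_s(0)|\lessapprox(h+|x|)^\eta\min\{u^{-\eta/\ab},u^{-1}\}.
\end{equation}

For $|x|>1$ this follows from Proposition \ref{merge}, because $\eta>1-\gamma$. For $|x|\le1$ and $u\le1$ it follows from Proposition \ref{hold}, using (a) if $\eta<1$ and (b) otherwise.

Now let $|x|\le1<u$. If $\gamma<1$, Proposition \ref{merge} gives $|\tilde v_{s+1}|\lesssim V_{1-\gamma}/u$, and we apply Proposition \ref{hold} to $P_{s,s+1}\tilde v_{s+1}$. If $\gamma>1$, we take a geometric mean of the bounds $|\tilde v_s(x)|\lessapprox h+|x|$ and $|\tilde v_s(x)|\lesssim\e^{-cu}$. This proves \eqref{key}.

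Since $\RR^0_h$ is even, only the even part of $\tilde v_s$ matters. The time factor in \eqref{key} has integral $O(\ln S)$. Lemma \ref{resl}, with $\eta\uparrow\eta_*$, therefore gives
\[
\int_{s_1}^S|\RR_h^0(\tilde v_s)|\,\d s\lessapprox h_S^{\sigma\wedge(d+(\kappa\wedge2)-\ab+\eta_*)}=h_S^{\sigma\wedge(d+\kappa)} .
\]
The equality is clear if $\eta_*=\ab$, because $\sigma\le2$. If $\eta_*=1<\ab$, then $\kappa\wedge2\ge\ab$, and both exponents equal $\sigma$. Adding $\|\rho_S-p\|$, we obtain $\EE(t)\le t^{-\Lambda+o(1)}$. This upper bound also holds when $\nu$ is not generic and $\gamma=1$.

\subsection{The lower bound}
Lemma \ref{lowl} gives $\EE(t)\gtrsim S^{-1}+h_S^\sigma$. Two cases remain.

\emph{The case $\zeta<1$.} Then $\alpha<2$ and $\gamma<1$. Put $R=S^{1/(1-\gamma)}$ and $f=f_0(\cdot/R)$, with $f_0$ as in Lemma \ref{lowl}. For $s\in[S,2S]$,
\[
\|\LL_sf\|_\infty\lesssim R^{-\alpha}+R^{\gamma-1}+S^{-1}\lesssim S^{-1}.
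\]
By Proposition \ref{dens}, $\theta_sN_1(f)\le-cS^{-1}R^{-\kappa}$. The other terms of $\pi((\LL_s-\bar\LL)f)$ are $O(R^{-2-\kappa})=o(S^{-1}R^{-\kappa})$. Hence \eqref{low} with $S'=2S$ gives $\EE(t)\gtrsim R^{-\kappa}=S^{-\zeta}$.

\emph{The case $d+\kappa<\sigma$ and $\gamma\ne1$.} Then $d=1$, $\kappa<1$ and $\alpha,\gamma<2$. We work with $X$ itself, at times $t'\in[t,t+1]$. Put $h=1/\ell_{t'}$. The generator of $X$ is $\A_1+h^\kappa F_*\partial_x$. The law of $X_{t'}$ is within $\EE(t)$ of $\pi_{t'}(\d x)=hp(hx)\d x$.

Take $f=g''$ with $g\in C_c^\infty(\R)$. Both $f$ and $\A_1f$ have integral zero, and $\A_1f=O(\jb x^{-3-\alpha})$. Proposition \ref{dens} and dominated convergence give
\[
\pi_{t'}(f)=h^{1+\kappa}\Big(c_1\int|x|^\kappa f+o(1)\Big),\qquad\pi_{t'}(\A_1f+h^\kappa F_*f')=h^{1+\kappa}(\mathcal T(g)+o(1)),
\]
where $\mathcal T(g)=c_1\int|x|^\kappa\A_1g''-p(0)\int F_*'''g$. In particular $\pi_{t+1}(f)-\pi_t(f)=o(h^{1+\kappa})$. Dynkin's formula on $[t,t+1]$ thus gives $\EE(t)\gtrsim h^{1+\kappa}$, provided that $\mathcal T(g)\ne0$ for some $g$.

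The Fourier transform of $\mathcal T$ is $c\,\psi(\xi)|\xi|^{1-\kappa}-p(0)\widehat{F_*'''}(\xi)$, where $c\in\R$ and $\psi$ is the characteristic exponent of $L$. As $|\xi|\to\infty$, we have $\psi(\xi)|\xi|^{1-\kappa}\to\infty$. On the other hand $F_*'''\in L^1\setminus\{0\}$, so its transform is non-zero and tends to $0$. Hence $\mathcal T\ne0$, and the theorem is proved.\qed

\section{Proof of Theorem \ref{T3}}\label{s6}
We use \eqref{D} with $s_1=0$, and recall that $\e^S=1+t$. We also prove a polynomial bound in (II) for admissible $\lambda>0$, which is needed for Theorem \ref{T1}.

\subsection{The upper bound for $\alpha>2$}
Take $\rho_s=p*\phi_h$, and $\eta<1$ close to $1$. By \eqref{res} and Lemma \ref{resl},
\[
\int(h+|x|)^\eta|\RR_s|\,\d x\lessapprox h^{\sigma\wedge1}+|\lambda_s-\bar\lambda|\lesssim\e^{-(\Lambda\wedge\Lambda_0)s}.
\]
Proposition \ref{lip} then gives
\[
\|\mu_S-\pi\|\lessapprox\mu(V_\eta)\e^{-\eta S/2}+\int_0^S\e^{-(\Lambda\wedge\Lambda_0)s}K_\eta(S-s)\,\d s .
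\]
Letting $\eta\uparrow1$ proves the bound. In (II) with $\lambda>0$, Lemma \ref{resl} gives $\|\RR_s\|_{(q)}\lesssim h^c$ for some $c>0$. Proposition \ref{merge} then gives $\|\mu_S-\pi\|\lesssim\mu(V_q)\e^{-c'S}$.

\subsection{The upper bound for $\alpha<2$ and $\beta>\beta_c$}
Here $p$ is the stable density. The function $\dv(B_hp)$ need not be integrable, so we damp the tail of $p$.

Fix $0<\Lambda'<\Lambda\wedge\Lambda_0$. Put $\eta=\alpha\Lambda'<1\wedge\alpha$ and $\vartheta=\Lambda'/(\beta-\beta_c)<1$. If $\gamma\le1$, take $\rho_s=p$. If $\gamma>1$, take
\[
\rho_s=\frac{c_s\,p}{1+|\lambda_s|\jb x^{\gamma-1}},
\]
where $c_s$ is the normalising constant. With $e_s=p-\rho_s$ we have
\[
\RR_s=(\A_h-\A)p-\A_he_s-\bar\theta\dv(xe_s)+\partial_se_s-\lambda_s\dv(B_h\rho_s).
\]
For $\gamma>1$, the definition of $\Lambda$ gives
\[
\eta+\vartheta(\gamma-1)=\alpha\Lambda'\frac{\beta-1}{\beta-\beta_c}<\alpha .
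\]
Using $A/(1+A)\le A^\vartheta$, we find $|c_s-1|+|\partial_sc_s|\lesssim|\lambda_s|^\vartheta$ and
\[
|\partial_se_s|+\sum_{k\le2}\jb x^k|\nabla^ke_s|+|\lambda_s\dv(B_h\rho_s)|\lesssim|\lambda_s|^\vartheta\jb x^{\vartheta(\gamma-1)-d-\alpha}.
\]
For $\gamma\le1$ we have $e_s=0$ and $|\dv(B_hp)|\lesssim|x|^{\gamma-1}\jb x^{-d-\alpha}$. In both cases Lemma \ref{noise} yields
\[
\|\RR_s\|_{(\eta)}+\|e_s\|\lesssim h^{2-\alpha}+|\lambda_s|^\vartheta\lesssim\e^{-\Lambda's}.
\]
By Proposition \ref{lip}, $|\tilde v_s|\lessapprox V_\eta\,\e^{-\Lambda'u}(1\wedge u)^{-\Lambda'}$. Since $\Lambda'<1$, formula \eqref{D} gives $\|\mu_S-\pi\|\lessapprox\mu(V_\eta)\e^{-\Lambda'S}$.

\subsection{The upper bound for $\alpha<2$ and $\beta=\beta_c$}
Proposition \ref{dens} is not available here. We apply \eqref{D} twice, and the first application supplies the regularity of $\pi$ needed for the second.

Let $\phi$ be any smooth probability density supported in the unit ball, not necessarily radial. Let $\rho_s=\pi*\phi_\delta$, where $\delta=\delta_s=h_s^\iota$ and $0<\iota\le1$. Test stationarity with $\phi_\delta(x-\cdot)$. This expresses the drift error as a commutator, in the manner of \cite{DL}:
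\begin{gather*}
\RR_s=(\A_h-\A)\rho_s+\int\Theta_{s,y}\,\pi(\d y),\\
\Theta_{s,y}(x)=\dv_x\big[(b(y)-b_s(x))\phi_\delta(x-y)\big]-\partial_s\phi_\delta(x-y).
\end{gather*}
The function $\Theta_{s,y}$ has integral zero and is supported in the ball $B(y,\delta)$. On this ball $|b(y)-b_s(x)|\lesssim\delta(1+(\delta+|y|)^{\gamma-1})$, because $h\le\delta$. The average of $|\nabla b_s|$ over the ball is $O(1+(\delta+|y|)^{\gamma-1})$. Hence $\|\Theta_{s,y}\|\lesssim1+|y|^{\gamma-1}$. Since $1-\gamma<d\wedge\alpha$, Lemma \ref{stat} gives
\begin{equation}\label{comm}
\int\jb y^q\|\Theta_{s,y}\|\,\pi(\d y)\lesssim1,\qquad0\le q<\alpha .
\end{equation}
The same bounds verify the hypotheses of Lemma \ref{duh}. Fix $0<\eta<1\wedge\alpha$ and $0<q<\alpha$.

\emph{Step 1: any admissible $\lambda$.} By Propositions \ref{merge} and \ref{hold}(a), the oscillation of $v_s$ on $B(y,\delta)$ is
\[
\lessapprox\delta^\eta\jb y^q\e^{-cu}(1\wedge u)^{-\eta/\alpha},
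\]
where $c>0$ does not depend on $\iota$. Choose $\iota<(c\alpha)\wedge\frac{2-\alpha}3$. Then $\|(\A_h-\A)\rho_s\|_{(q)}\lesssim h^{2-\alpha}\delta^{-2}\le\delta$. So \eqref{D} and \eqref{comm} give
\[
\|\mu_S-\pi*\phi_{\delta_S}\|\lessapprox\mu(V_q)\,\delta_S^\eta .
\]
Apply this with $\mu=\delta_0$ to both $\phi$ and $\phi_{1/2}$. We get $\|\pi*\phi_\delta-\pi*\phi_{\delta/2}\|\lesssim\delta^\eta$ for every $\eta<1\wedge\alpha$ and all $\delta\le1$. Summing over dyadic scales gives
\begin{equation}\label{bes}
\|\pi-\pi*\phi_\delta\|\lesssim\delta^\eta .
\end{equation}
In particular $\|\mu_S-\pi\|\lesssim\mu(V_q)t^{-c'}$ for some $c'>0$.

\emph{Step 2: $\lambda<0$.} Take $\iota=1$ and $\phi=\varphi*\varphi$, where $\varphi$ is a smooth density supported in $B(0,1/2)$. Each $\partial_i\varphi$ is a multiple of a difference of two smooth densities. So \eqref{bes} gives $\|\pi*\nabla\varphi_h\|\lesssim h^{\eta-1}$. Proposition \ref{lip} gives $\sup_x|\int\nabla\varphi_h(z)v_s(x+z)\d z|\lessapprox h^{\eta-1}K_\eta(u)$.

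Thus $\Psi(z)=\int\rho_s(x+z)v_s(x)\d x$ satisfies $\|\nabla^2\Psi\|_\infty\lessapprox h^{2\eta-2}K_\eta(u)$. By Lemma \ref{noise},
\[
|((\A_h-\A)\rho_s)(\tilde v_s)|=|(\A_h-\A)\Psi(0)|\lessapprox h^{2\eta-\alpha}K_\eta(u).
\]
The commutator contributes $\lessapprox h^\eta K_\eta(u)$, which is smaller. Hence \eqref{D} and \eqref{bes} give $\|\mu_S-\pi\|\lessapprox\mu(V_\eta)\e^{-(2\eta-\alpha)S/\alpha}$. As $\eta\uparrow1\wedge\alpha$, the exponent tends to $1\wedge\frac{2-\alpha}\alpha=\Lambda\wedge\Lambda_0$.

\subsection{The lower bound}
Lemma \ref{lowl} gives the assertion except in one case:
\[
\alpha<2<\beta,\qquad\Lambda=\frac{\beta-\beta_c}{\beta-1}\in\Big(0,\,1\wedge\frac{2-\alpha}\alpha\Big).
\]
In this case $\gamma>1$, and hence $\lambda<0$.

We work in the original clock. Put $\ell=\ell_t$, and let $p_r$ be the stable density at time $r$, so that $p_1=p$. For $0\le r\le t$ let $w_r=\ell^dp_{1+2t-r}$. Then $\partial_rw_r+\A w_r=0$ and $w_t=p(\cdot/\ell)$. By Lemma \ref{noise}, $|(\A_1-\A)w_r|\lesssim\ell^{-2}$. Moreover $w_0(0)=p_2(0)+O(1/t)$ and $p_2(0)=\pi(p)$, while $|w_0(x)-w_0(0)|\lesssim|x/\ell|^q$ for every $q\in(0,\alpha)$. So It\^o's formula gives
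\begin{equation}\label{mem}
\E p(X_t/\ell)-\pi(p)=\int_0^t(1+r)^{-\beta}\,\E(F_*\cdot\nabla w_r)(X_r)\,\d r+o(t^{-\Lambda}).
\end{equation}
The density $p$ is a mixture of centred Gaussian densities. Therefore $F_*\cdot\nabla w_r\ge0$ everywhere, and $F_*\cdot\nabla w_r\gtrsim\ell^{\gamma-1}$ on $\{\ell\le|x|\le4\ell\}$.

Put $r_*=K\ell^{(\gamma-1)/(\beta-1)}\asymp t^{1-\Lambda}$. As long as $|X|\le4\ell$, the total drift after time $r_*$ is at most $Cr_*^{1-\beta}\ell^\gamma$. For large $K$ this is less than $\ell/3$. For $r\in[2r_*,3r_*]$, consider three independent events:
\begin{itemize}
\item $|X_{r_*}|\le\ell/3$;
\item in $(r_*,r]$ the process $L$ has exactly one jump longer than $\ell$, and its length lies in $[2\ell,3\ell]$;
\item the rest of $L-L_{r_*}$ stays in $B(0,\ell/3)$ on this interval.
\end{itemize}
Since $r_*=o(t)$, the first and third have probability tending to one, by \eqref{mom} and Doob's inequality. The second has probability $\asymp r_*/t$. Together they force $\ell\le|X_r|\le4\ell$. Hence the integral in \eqref{mem} is $\gtrsim r_*^{1-\beta}\ell^{\gamma-1}r_*/t\asymp t^{-\Lambda}$. As $p$ is bounded, $\EE(t)\gtrsim t^{-\Lambda}$.\qed

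\section{Proofs of Theorem \ref{T4} and Theorem \ref{T1}}\label{s7}
\begin{proof}[Proof of Theorem $\ref{T4}$]
By \eqref{par1} and \eqref{par2}, either $s(t)$ is comparable to a power of $\ln t$, or $\ln s(t)\asymp\ln t$. The same formulas then show that
\[
\varepsilon_s+n(h_s)\asymp(\ln t)^{-\Lambda},\qquad S/4\le s\le S.
\]
The lower bound is now Lemma \ref{lowl}.

For the upper bound, first let $\mu=\delta_x$, and take $\rho_s=p*\phi_h$. By \eqref{res} and Lemma \ref{resl}, we have $\|\RR_s\|_{(q')}+\|\rho_s-p\|\lesssim(\ln t)^{-\Lambda}$ on $[S/4,S]$, for every $q'<2$. The bounds in Proposition \ref{merge} are integrable in $u$. Hence the integral in \eqref{D} is $O((\ln t)^{-\Lambda})$.

If $\gamma_*\ge1$, the initial term is $O(\jb x^{q'}\e^{-cS})$. If $\gamma_*<1$, then $S\ge t^c$ for large $t$. In that case we choose $s_1$ as in \eqref{s1} with $q_1=1-\gamma$, and the initial term is $O(\jb x^{2-2\gamma}/S)$. In both cases, for some $c>0$ and all $q'<2$ close to $2$,
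\begin{equation}\label{pt}
\|\delta_xP_{0,S}-\pi\|\lesssim(\ln t)^{-\Lambda}+1\wedge A,\qquad A:=t^{-c}\jb x^{q'} .
\end{equation}
We may assume that $q<q'$. Then $1\wedge A\le A^{q/q'}$, and integrating against $\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
(1) Non-explosion is part of Lemma \ref{lyap}. For $\alpha\ne2$, the upper bounds of Sections \ref{s5} and \ref{s6} cover all admissible parameters. They depend on $\mu$ only through the initial term of \eqref{D}, and they are linear in a moment of order less than $\ab$. So \eqref{pt} holds without the logarithmic term, for all $q'<\ab$ close to $\ab$.

Integrating against $\mu$ and using dominated convergence gives $\EE(t)\to0$ for every $\mu$ and every $\alpha$. For $\alpha\neq2$ and $\mu\in\mathcal P_q$, take $q'>q$. Then $1\wedge A\le A^{q/q'}$ gives the polynomial rate.

Suppose also that $\gamma_*\ge1$. After decreasing $c$, \eqref{mom} gives $\|\delta_xP_{0,S}-\pi\|_{(q')}\lesssim1+A$. By H\"older's inequality,
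\[
\|\delta_xP_{0,S}-\pi\|_{(q)}\lesssim(1\wedge A)^{1-q/q'}(1+A)^{q/q'}\lesssim t^{-c'}\jb x^q
\]
for some $c'>0$. Integrating against $\mu$ gives the weighted bound.

(2) Here $\lambda>0$. Suppose first that $\gamma\le1$. Then there is no explosion, and failure of admissibility means that $b(x)$ is a non-negative multiple of $x$ at every point. If $(\mu_s)$ were tight, the first paragraph of the proof of Lemma \ref{stat} would give a stationary law $\pi$.

Take $f\in C_c^\infty$ radially non-increasing with $\A f(0)<0$, and put $f_R=f(\cdot/R)$. Then $b\cdot\nabla f_R\le0$, and so
\[
0=R^\ab\pi(\bar\LL f_R)\le\int(\A f)(x/R)\,\pi(\d x)\longrightarrow\A f(0)<0\qquad(R\to\infty).
\]
This is a contradiction.

Now suppose that $\gamma>1$, and let $0<q<\gamma-1$. There is $R$ such that
\[
(\A_1+(1+t)^{-\beta}F_*\cdot\nabla)V_{-q}\le-1\qquad\text{for }|x|\ge R,\ t\le2 .
\]
Start the process from $|x|>R$ at a time $t_0\le1$. Stop it when it enters $\{|x|\le R\}$, or at time $t_0+1$. Optional stopping shows that the probability of no explosion by time $t_0+1$ is at most $(\jb R/\jb x)^q<1$. Finally, $X$ visits $\{|x|>R\}$ by time $1$ with positive probability. Otherwise \eqref{sde} would make $L_1$ bounded, which is false.
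\end{proof}

\end{document}
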